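# Complete and Minimal Sets of Scalar Pre-potentials for Spinor and Tensor Fields on Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least number of scalar pre-potentials that generate, in a translation-invariant way, *all* spatially compact solutions of a free field system in $D$-dimensional Minkowski spacetime. For a massless field of any helicity in $D\ge4$ it is the number of components of the field strength, and explicit operators attain it. In four dimensions this gives six scalars for Maxwell fields and ten for linearised gravity. For a massive field of any spin in $D\geq 3$ it is the number of polarisations, unless $D$ is odd and a Chern number is non-zero, in which case exactly $(D-1)/2$ further scalars are needed. Otherwise the massive system is equivalent to uncoupled Klein-Gordon equations through differential operators with a differential inverse. The results are applied to the Maxwell, Bopp-Landé-Podolsky, linearised Einstein, Dirac and Rarita-Schwinger systems, and yield complete families of non-singular chiral pulses.

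## 1 Introduction

This article concerns the generation of free spinor and tensor fields on $D$-dimensional Minkowski spacetime from complex scalars $\alpha$ satisfying $(\Box+m^2)\alpha=0$. Tucker and Walton [1] call such scalars *pre-potentials*. Combining one of them with six constant 2-forms, they obtained chiral pulse solutions of the Maxwell, Bopp-Landé-Podolsky and massless Dirac equations in $D=4$. They gave a related construction for linearised gravity, and proposed spinor-tensor equations and other dimensions as further applications. Their solutions are particular ones. Here we ask for *every* solution with compactly supported Cauchy data, from pre-potentials with the same property. We shall show that the least number of scalars for which a linear rule commuting with partial differentiation can achieve this is

$$
N_{\min}=\begin{cases}\dim V, & m=0,\ D\ge4,\\ r, & m>0,\ \text{with $D$ even, or $D$ odd and } c=0,\\ r+\tfrac12(D-1), & m>0,\ \text{with $D$ odd and } c\neq0.\end{cases}\tag{1}
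$$

Here $V$ is the space of values of the field strength, $r$ is the number of polarisations and $c$ is an explicit integer measuring their handedness. The minimum is attained by differential operators, while the lower bounds also hold for non-local rules.

The representation of fields by scalar waves goes back to Hertz and Whittaker [2] and was extended to all helicities in $D=4$ by Penrose [3]. The closest earlier result is due to Andersson, Bäckdahl and Joudioux [4], who proved that Penrose's potentials give all massless fields in $D=4$ with data in weighted Sobolev spaces. Potentials for the constraints are developed in [5,6], and particular solutions of any spin in [7]. For massive fields in $D=4$, descriptions by $2s+1$ Klein-Gordon components are classical [8]. The topology of photon polarisations over *real* momenta is studied in [9]; our massive obstruction arises from *complex* momenta. To our knowledge the classification (1) is new, as is completeness with control of supports for arbitrary helicity and dimension. The use of modules to study constant-coefficient systems is standard [10], and our massive upper bounds rest on theorems of Suslin, Boratyński and Murthy.

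Section 2 fixes the notation and states the results that we quote. Section 3 reduces the problem to algebra. Section 4 solves it for massless fields and section 5 gives explicit formulae for spins up to two. Section 6 treats massive fields, section 7 constructs chiral pulses and section 8 records the scope of the results.

## 2 Definitions and Notational Conventions

Spacetime is $\mathbb R^D$, $D\ge3$, with coordinates $(t,\mathbf x)$ and metric $\eta$ of signature $(-,+,\dots,+)$. We write $u\cdot v$ for its complex bilinear extension and put $n=\lfloor D/2\rfloor$. The operator $\Box=d\delta+\delta d=-\partial^a\partial_a$ acts on Cartesian components. All fields are complex. Writing $p_a$ for $\partial_a$, we introduce

$$
\mathcal B=\mathbb C[p_1,\dots,p_{D-1}],\qquad R=\mathbb C[p_0,\dots,p_{D-1}]/(p\cdot p-m^2).
$$

The ring $R$ is an integral domain. It consists of the polynomial functions on the *complex mass shell* $X=\{p\in\mathbb C^D: p\cdot p=m^2\}$.

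Let $V,W$ be finite-dimensional representations of $G=\mathrm{Spin}(D,\mathbb C)$ and let $L(p):V\to W$ be polynomial and $G$-equivariant. A *field system* is the set of equations

$$
(\Box+m^2)\Psi=0,\qquad L(\partial)\Psi=0\tag{2}
$$

for a $V$-valued field $\Psi$. For a gauge field, $\Psi$ is the field strength. At $p\in X\setminus\{0\}$ the *polarisation space* $V_p=\ker L(p)$ consists of the amplitudes of plane wave solutions $v\exp(p_ax^a)$. Since $G$ is transitive on $X\setminus\{0\}$, its dimension $r\geq1$ is constant. The *polarisation module* is

$$
M=\{\psi\in R\otimes V: L\psi=0\}=\{\psi\in R\otimes V:\psi(p)\in V_p\ \text{for all } p\in X\setminus\{0\}\}.
$$

Fix a non-empty convex open set $\Omega\subset\mathbb R^{D-1}$, possibly the whole space, and put $\mathcal F=C_c^\infty(\Omega)$. A smooth solution is *localised* if its components and their first time derivatives belong to $\mathcal F$ at $t=0$. We denote the localised solutions of the scalar equation by $\mathcal K$ and those of (2) by $\mathcal Z$. Both are $R$-modules.

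A *scheme of length $N$* is any linear map $T:\mathcal K^N\to\mathcal Z$ commuting with every $\partial_a$. Neither locality nor continuity is assumed. A scheme is *complete* if it is onto, and $N_{\min}$ is the least length of a complete scheme.

Besides standard representation theory [11] and $K$-theory [12], we use three results.

(i) *Malgrange* [10]. For convex open $\Omega$, the $\mathcal B$-module $C_c^\infty(\Omega)$ is flat: tensoring with it preserves exact sequences.

(ii) *Suslin* [13]. Over a finitely generated commutative $\mathbb C$-algebra, a stably free module whose rank is at least the Krull dimension is free. For $R$ this dimension is $D-1$.

(iii) *Boratyński and Murthy* [14, Theorem 2.2 of Murthy's paper]. Let $I$ be a local complete intersection ideal of height $n$ in a Noetherian ring $R$, with $I/I^2$ free over $R/I$. Then there is a projective module $Q$ of rank $n$ with $[Q]-n=-[R/I]$ in $K_0(R)$.

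## 3 Localised Fields and their Pre-potentials

For $f\in\mathcal F$ let $\alpha_f\in\mathcal K$ have Cauchy data $(0,f)$. Then $\alpha_f+\partial_t\alpha_g$ has data $(g,f)$. Since $R=\mathcal B\oplus p_0\mathcal B$, the map $\phi\otimes f\mapsto\phi(\partial)\alpha_f$ is an isomorphism $R\otimes_{\mathcal B}\mathcal F\cong\mathcal K$. By (i), the sequence $0\to M\to R\otimes V\to R\otimes W$ remains exact after tensoring with $\mathcal F$. Hence

$$
M\otimes_{\mathcal B}\mathcal F\cong\mathcal Z,\qquad \psi\otimes f\mapsto\psi(\partial)\alpha_f.\tag{3}
$$

Thus, if $\psi_1,\dots,\psi_N$ generate $M$ over $R$, the scheme

$$
\Psi=\sum_{j=1}^N\psi_j(\partial)\,\alpha_j\tag{4}
$$

is complete.

To obtain lower bounds, define for $q\in X$ and $\alpha\in\mathcal K$

$$
\hat\alpha(q)=\int_{t=0}(\partial_t\alpha+q_0\alpha)\exp(-q_ix^i)\,d\mathbf x.
$$

This is continuous in $q$. Integration by parts and the scalar equation give $\widehat{\partial_a\alpha}(q)=q_a\hat\alpha(q)$. Let $\mathfrak m_q\subset R$ be the ideal generated by the $p_a-q_a$.

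A test function on the connected set $\Omega$ is the divergence of a test vector field precisely when its integral vanishes. Applying this to $f\exp(-q_ix^i)$ shows that $\mathcal F/\sum_i(\partial_i-q_i)\mathcal F$ is one-dimensional. It follows from (3) that

$$
\mathcal K/\mathfrak m_q\mathcal K\cong\mathbb C,\qquad \mathcal Z/\mathfrak m_q\mathcal Z\cong M/\mathfrak m_qM,
$$

where $\alpha$ is sent to $\hat\alpha(q)$ and $\psi(\partial)\alpha$ to the class of $\hat\alpha(q)\psi$. Every scheme is $R$-linear and so passes to these quotients. *A complete scheme of length $N$ therefore induces, for every $q\in X$, a linear surjection*

$$
T(q):\mathbb C^N\longrightarrow M/\mathfrak m_qM.\tag{5}
$$

## 4 Massless Pre-potentials

Let $m=0$ and $D\ge4$. Denote by $\Sigma(u,v)$ the action on $V$ of the Lorentz generator $w\mapsto(v\cdot w)u-(u\cdot w)v$. Fix real null vectors $\ell,\ell'$ with $\ell\cdot\ell'=1$, and call vectors orthogonal to both *transverse*. The boost $\Theta=\Sigma(\ell,\ell')$ acts on $\ell$ and $\ell'$ with eigenvalues $1$ and $-1$.

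A *helicity* is the highest weight $\sigma=(\sigma_1,\dots,\sigma_{n-1})$ of an irreducible representation of the transverse group $\mathrm{Spin}(D-2)$. Put $s=|\sigma_1|$. The scalar case is trivial, so assume $s>0$. The field strength takes values in the irreducible $G$-module $V$ with highest weight $(s,\sigma)$.

The eigenvalues of $\Theta$ on $V$ are $-s,-s+1,\dots,s$. The eigenspace $V^+$ for $s$ is the transverse representation $\sigma$. The eigenspace $V^-$ for $-s$ is its mirror image $\sigma^*$, where the star reverses the sign of the last entry if $D$ is even and does nothing if $D$ is odd.

We say that (2) describes helicity $\sigma$ if $V_\ell=V^+$. Then $V_{\ell'}=V^-$ by covariance. For every $\sigma$ the Siegel-Zwiebach equation [15]

$$
\Sigma(\partial,u)\Psi=s\,(u\cdot\partial)\Psi\qquad\text{for all constant } u
$$

is such a system. Indeed, at $p=\ell$ it requires $\Theta\Psi=s\Psi$ and invariance under the null rotations about $\ell$, and the latter follows from the former because these generators raise $\Theta$.

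The module $M$ is the sum of its homogeneous parts $M_j$ of degree $j$, on which $G$ acts by $(g\psi)(p)=g\,\psi(g^{-1}p)$. Their structure is an instance of the Borel-Weil theorem, and the same tower of representations occurs in unfolded field equations [16]. We derive it directly.

Choose a Borel subgroup preserving the line through $\ell$. Its unipotent radical is generated by the null rotations about $\ell$ and a maximal unipotent subgroup of the transverse group. Let $\psi\in M_j$ be invariant under this radical. The null rotations carry $\ell'$ to every null $p$ with $p\cdot\ell=1$. By homogeneity and continuity, $\psi$ is therefore determined by $\psi(\ell')\in V^-$. This value is fixed by the transverse unipotent subgroup, so it lies on the highest weight line of $V^-$. Hence $M_j$ is zero or irreducible. Furthermore

$$
(e^{\tau\Theta}\psi)(\ell')=e^{\tau\Theta}\psi(e^{\tau}\ell')=e^{\tau(j-s)}\psi(\ell'),
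$$

so a non-zero $M_j$ has highest weight $(j-s,\sigma^*)$. Dominance requires $j-s\ge s$. Thus $M_j=0$ for $j<2s$, while $M_{2s}$, if non-zero, is the mirror image of $V$ and has the same dimension.

With $e_0=\partial/\partial t$, define the matrix polynomial of degree $2s$

$$
H(p)=\prod_{\mu=-s}^{s-1}\big[\Sigma(p,e_0)-\mu\,(p\cdot e_0)\big],\tag{6}
$$

where $\mu$ increases in unit steps. Suppose that $p$ is null and $p\cdot e_0\neq0$. Then $e_0$ differs by a multiple of $p$ from $(p\cdot e_0)p'$, where $p'$ is null and $p\cdot p'=1$. So $\Sigma(p,e_0)=(p\cdot e_0)\Sigma(p,p')$ is conjugate to $(p\cdot e_0)\Theta$, and

$$
H(p)=(2s)!\,(p\cdot e_0)^{2s}P_p,\tag{7}
$$

with $P_p$ the spectral projector onto $V_p$. By continuity $LH=0$ on $X$. Hence $\Pi\mapsto H(p)\Pi$ maps $V$ into $M_{2s}$.

This map is injective. Give $V$ a Hermitian product invariant under the compact form of $G$, so that the boosts in the frame $e_0$ are Hermitian. For real null $p$ the projector $P_p$ is then orthogonal. If $H(p)\Pi=0$ on $X$, it follows that $\Pi$ is orthogonal to all these $V_p$. Their span is Lorentz invariant and so equals $V$, whence $\Pi=0$. By comparison of dimensions, the map is a bijection onto $M_{2s}$.

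Finally, if $M_j\ne0$, the products $p_aM_j$ span a non-zero invariant subspace of $M_{j+1}$, and hence all of it. Therefore $M_{2s}$ generates $M$ and $M/\mathfrak m_0M\cong M_{2s}$. We may now apply (4), and (5) at $q=0$.

In summary, *every localised massless field of helicity $\sigma$ has the form*

$$
\Psi=\sum_{j=1}^{\dim V}H(\partial)\big(\alpha_j\Pi^j\big),\qquad\Box\,\alpha_j=0,\tag{8}
$$

*where $\{\Pi^j\}$ is any constant basis of $V$ and the $\alpha_j$ are localised in the same convex set. No shorter scheme is complete.* The equality $N_{\min}=\dim V$ extends to direct sums of helicities, since $M$ and $M/\mathfrak m_0M$ are additive.

## 5 Electromagnetic, Gravitational and Spinor Pre-potentials

For low spins it is more convenient to generate the gauge potentials. Suppose that $V$ is a sum of the above modules with the same $s$, and that $\Pi\mapsto\psi_\Pi$ is an equivariant linear map $V\to M_{2s}$. Assume that

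$$
\psi_\Pi(\ell)\neq0\qquad\text{for all non-zero }\Pi\in V^-.\tag{9}
$$

Every non-zero submodule of $V$ meets $V^-$, so the map is injective and hence bijective. It may then replace $H$ in (8).

We apply this to four systems, with $\gamma^a\gamma^b+\gamma^b\gamma^a=2\eta^{ab}$:

- *Maxwell:* $V$ consists of 2-forms, with $dF=0$ and $\delta F=0$.
- *Linearised Einstein:* $V$ consists of algebraic Weyl tensors, with $\partial_{[a}C_{bc]de}=0$.
- *Dirac:* $V$ consists of Dirac spinors, with $\gamma^a\partial_a\Psi=0$.
- *Rarita-Schwinger:* $V$ consists of spinor-valued 2-forms with $\gamma^a\Psi_{ab}=0$, and $\partial_{[a}\Psi_{bc]}=0$.

Each implies the wave equation. For the Dirac system $V_\ell=\ker(\gamma\cdot\ell)=V^+$. In the other three, the Bianchi identity forces a plane wave amplitude to contain a factor $\ell$ in each antisymmetric index pair. The remaining polarisation $\epsilon$ can be taken orthogonal to $\ell'$. The divergence or trace condition then makes it transverse, trace-free in the gravitational case, and subject to $\gamma^a\epsilon_a=(\gamma\cdot\ell)\epsilon_a=0$ in the Rarita-Schwinger case. So again $V_\ell=V^+$.

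Consider, for constant $\Pi\in V$, the following expressions.

| System | Field generated by $\alpha$ and $\Pi$ | $\dim V$ | $D=4$ |
|---|---|---|---|
| Maxwell | $A_a=\Pi_{ab}\,\partial^b\alpha$ | $\frac12D(D-1)$ | 6 |
| Linearised Einstein | $h_{ab}=\Pi_{acbd}\,\partial^c\partial^d\alpha$ | $\frac1{12}D(D+1)(D+2)(D-3)$ | 10 |
| Dirac | $\Psi=\gamma^c\,\Pi\,\partial_c\alpha$ | $2^n$ | 4 |
| Rarita-Schwinger | $\varphi_a=\gamma^c\,\Pi_{ab}\,\partial_c\partial^b\alpha$ | $2^{n-1}D(D-3)$ | 8 |

When $\Box\,\alpha=0$, the symmetries of $\Pi$ give

$$
\partial^aA_a=0,\qquad \partial^ah_{ab}=h^a{}_a=0,\qquad \gamma^a\partial_a\Psi=0,\qquad \gamma^a\varphi_a=\gamma^b\partial_b\varphi_a=0.
$$

Together with the wave equation for each component, these imply the field equations. The field strengths involve $2,4,1,3$ derivatives of $\alpha$ respectively, which is $2s$ in each case.

It remains to check (9). For the three gauge fields, an element of $V^-$ is built from $\ell'$ and a transverse $\epsilon$:

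$$
\Pi_{ab}=\epsilon_a\ell'_b-\epsilon_b\ell'_a,\qquad
\Pi_{acbd}=\epsilon_{ab}\ell'_c\ell'_d-\epsilon_{ad}\ell'_c\ell'_b-\epsilon_{cb}\ell'_a\ell'_d+\epsilon_{cd}\ell'_a\ell'_b.
$$

For both spinor systems, $\Pi$ is also annihilated by $\gamma\cdot\ell'$. At $p=\ell$ the four expressions have amplitudes $\epsilon_a$, $\epsilon_{ab}$, $(\gamma\cdot\ell)\Pi$ and $(\gamma\cdot\ell)\epsilon_a$. These are non-zero, because $(\gamma\cdot\ell')(\gamma\cdot\ell)=2$ on the kernel of $\gamma\cdot\ell'$. A non-zero transverse potential has non-zero field strength, so (9) holds.

A potential on $\mathbb R^D$ with zero field strength is pure gauge. Thus, *summed over a basis of $V$, each expression in the table gives every solution with localised field strength, up to gauge, and the number of scalars is minimal.* For real Maxwell and gravitational fields one chooses a real basis and takes real parts of the $\alpha_j$.

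In $D=4$ the first row is the ansatz $A=\star\,d(\alpha\Pi)$ of [1], with $\Pi$ replaced by its dual. The six 2-forms used there are therefore sufficient and, for localised fields, necessary. The obstruction has a simple meaning. The six conserved moments

$$
\int\mathbf x\times\mathbf E\,d\mathbf x,\qquad\int\mathbf x\times\mathbf B\,d\mathbf x
$$

are independent and vanish on all derivatives of localised solutions. A scalar wave has only one such moment, $\int\partial_t\alpha\,d\mathbf x$. In particular, Whittaker's two scalars [2] cannot always be localised.

The other two massless constructions of [1] are not complete. The perturbation $\nabla d\alpha$ used there is half the Lie derivative of $\eta$ along the gradient of $\alpha$. It is therefore pure gauge and has zero linearised curvature. The spinors of [1] are of second order in $\alpha$, so for localised $\alpha$ they all satisfy $\int\Psi\,d\mathbf x=0$. The second and third rows of the table remove these restrictions.

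## 6 Massive Pre-potentials

Now let $m>0$. The shell $X$ is smooth, and the stabiliser $\mathrm{Spin}(D-1,\mathbb C)$ of a point acts on its polarisation space by a representation $U$ of dimension $r$, possibly reducible. The spaces $V_p$ form the homogeneous vector bundle $E_U$ over $X$.

Since $L$ has constant rank on the affine variety $X$, its kernel and image are direct summands. So $M$ is projective of rank $r$ and $M/\mathfrak m_qM=V_q$. Moreover, there are matrices $P,C$ over $R$ such that $P$ projects onto $M$ and $1-P=CL$. If $\psi_1,\dots,\psi_N$ generate $M$, projectivity gives $P=\sum_j\psi_j\kappa_j$ for some row vectors $\kappa_j$ over $R$. Hence every solution of (2), on any open set, satisfies

$$
\Psi=\sum_j\psi_j(\partial)\alpha_j,\qquad\alpha_j=\kappa_j(\partial)\Psi.\tag{10}
$$

If the $\psi_j$ form a basis then $\kappa_i\psi_j=\delta_{ij}$, and the two operators in (10) are mutually inverse.

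Next consider a complete scheme. The maps (5) depend continuously on $q$. To see this near a given point, choose $\alpha$ with $\hat\alpha\neq0$ there, and let $\Psi_j$ be the image under $T$ of $\alpha$ placed in the $j$th slot. The $j$th column of $T(q)$ is then $\hat\Psi_j(q)/\hat\alpha(q)$. We thus have an exact sequence of topological vector bundles

$$
0\to E'\to X\times\mathbb C^N\to E_U\to0.\tag{11}
$$

In particular $N\ge r$.

When $D=2n+1$ there is a further obstruction. If $U$ is irreducible with highest weight $(\sigma_1,\dots,\sigma_n)$, define $c(U)=0$ for $\sigma_n=0$, and otherwise

$$
c(U)=\operatorname{sgn}(\sigma_n)\dim\tilde U,\tag{12}
$$

where $\tilde U$ is the irreducible $G$-module with highest weight $(\sigma_1-\frac12,\dots,\sigma_{n-1}-\frac12,|\sigma_n|-\frac12)$. Extend $c$ additively to reducible $U$. It changes sign under reflection and so vanishes for parity-invariant systems.

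The points of $X$ with $p_0$ imaginary and the other components real form a sphere $S^{2n}$. A maximal torus of the compact group $\mathrm{Spin}(2n+1)$ fixes two antipodal points of this sphere. The fibres of $E_U$ there have characters $\chi_U(\theta)$ and $\chi_U(\theta^*)$, where $\theta^*$ has the sign of $\theta_n$ reversed. With a suitable orientation, the fixed point formula [17] gives

$$
\int_{S^{2n}}\operatorname{ch}E_U=\lim_{\theta\to0}\frac{\chi_U(\theta)-\chi_U(\theta^*)}{\theta_1\cdots\theta_n}.
$$

For irreducible $U$ put $l_i=\sigma_i+n-i$. Weyl's character formulae [11, §24.2] yield

$$
\chi_U(\theta)-\chi_U(\theta^*)=\frac{2\det[2\sinh l_i\theta_j]}{\det[2\cosh(n-i)\theta_j]}=\operatorname{sgn}(\sigma_n)\,\chi_{\tilde U}(\theta)\prod_{j=1}^n2\sinh\frac{\theta_j}{2},
$$

with both sides zero when $\sigma_n=0$. Consequently

$$
\int_{S^{2n}}\operatorname{ch}E_U=c(U),\tag{13}
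$$

which is a special case of Bott's index calculation for homogeneous bundles [17].

On $S^{2n}$ the top component of the Chern character is a non-zero multiple of the $n$th Chern class. If $c(U)\neq0$, it follows from (11) and (13) that the $n$th Chern class of $E'$ is non-zero. Then $E'$ has rank at least $n$, and $N\ge r+n$.

To show that these bounds are attained we need the group $K_0(R)$, whose structure is well known [18]. After an affine change of coordinates, $X$ is given by

$$
\sum_{i=1}^nu_iv_i=1\quad(D=2n),\qquad\sum_{i=1}^nu_iv_i=w(1-w)\quad(D=2n+1).
$$

The open set $u_n\ne0$ is $\mathbb C^*\times\mathbb C^{D-2}$, whose Grothendieck group is $\mathbb Z$. Its complement is the product of a line with the quadric for $D-2$, and has class $[R/(u_n)]=0$. We apply the localisation sequence and homotopy invariance [12] inductively, starting from $uv=1$ or from the two points $w=0,1$. This gives

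$$
K_0(R)=\mathbb Z\quad(D=2n),\qquad K_0(R)=\mathbb Z+\mathbb Z\beta\quad(D=2n+1),\tag{14}
$$

where $\beta=[R/(u_1,\dots,u_n,w)]$.

Suppose first that $D=2n$. It suffices to treat irreducible $U$. By (14), $M$ is stably free, so it is free by (ii) if $r\ge2n-1$. The only irreducible representations of $\mathrm{Spin}(2n-1)$ of smaller dimension are the trivial one and, for $n=2,3$, the spinor. Each is the restriction of a representation of $G$, so its homogeneous bundle is algebraically trivial. Thus $M$ is always free.

Suppose next that $D=2n+1$, and write $[M]=r+\nu\beta$. The integral in (13) defines an additive function on $K_0(R)$. It vanishes on free modules and equals $\pm1$ for a half-spin bundle, so it is non-zero on $\beta$. Hence $\nu=0$ precisely when $c(U)=0$. We also use the fact that a non-trivial irreducible representation of $\mathrm{Spin}(2n)$ has dimension at least $n$, and at least $2n$ if $\sigma_n=0$. Indeed, the only ones of dimension below $2n$ are the characters for $n=1$, the half-spinors and (anti-)self-dual 2-forms for $n=2$, and the half-spinors for $n=3$.

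If $c(U)=0$ and $U$ is a trivial representation, $M$ is free. If $c(U)=0$ and $U$ is non-trivial, it contains either a non-trivial summand with $\sigma_n=0$ or two summands with $\sigma_n\neq0$. Then $r\ge2n$, and the stably free module $M$ is free by (ii).

If $c(U)\ne0$ then $r\ge n$ and $\nu\neq0$. The ideal

$$
J=(u_1^{|\nu|},u_2,\dots,u_n)
$$

is generated by a regular sequence. Its zero set has two disjoint components, on which $w=0$ and $w=1$, so $R/J=R/I_0\times R/I_1$. Each $I_i$ agrees with $J$ near its own component. It is therefore a local complete intersection of height $n$ with $I_i/I_i^2$ free.

Filtering by powers of $u_1$ gives $[R/I_0]=|\nu|\beta$. The Koszul complex gives $[R/J]=0$, so $[R/I_1]=-|\nu|\beta$. One of these two classes equals $\nu\beta$, and (iii) supplies a projective module $Q$ of rank $n$ with $[Q]=n-\nu\beta$. Then $M\oplus Q$ is stably free of rank $r+n\ge2n$, and hence free by (ii). Projecting a basis onto $M$ gives $r+n$ generators.

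In summary, *if $D$ is even, or if $D$ is odd and $c(U)=0$, then $N_{\min}=r$, and (10) is an equivalence between the field system and $r$ uncoupled Klein-Gordon equations. If $D=2n+1$ and $c(U)\neq0$, then $N_{\min}=r+n$.* This completes the derivation of (1). For the familiar massive systems it reads:

| System | $r$ | $N_{\min}$, $D=2n$ | $N_{\min}$, $D=2n+1$ |
|---|---|---|---|
| Proca | $D-1$ | $r$ | $r$ |
| Fierz-Pauli | $\frac12(D+1)(D-2)$ | $r$ | $r$ |
| Dirac | $2^{n-1}$ | $r$ | $r+n$ |
| Rarita-Schwinger | $2^{n-1}(D-2)$ | $r$ | $r+n$ |

For example, a massive Dirac field in $D=11$ has 32 components and 16 polarisations, and requires exactly 21 pre-potentials.

For the Proca system, $(\Box+m^2)A=0$ and $\partial\cdot A=0$, the equivalence can be written down by a standard manipulation of unimodular rows. Put $\pi=p/m$ and

$$
\xi=\ell'+(1-\ell'\cdot\pi)\big[\pi-(\ell\cdot\pi)\ell'+(\ell'\cdot\pi)\ell\big].
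$$

Since $\pi\cdot\pi=1$ in $R$, one finds $\pi\cdot\xi=\ell\cdot\xi=1$. Let $\boldsymbol\alpha$ be a vector of Klein-Gordon fields subject only to the algebraic condition $\ell\cdot\boldsymbol\alpha=0$, so that it has $D-1$ free components. Then

$$
A=\boldsymbol\alpha-\xi\,(\pi\cdot\boldsymbol\alpha),\qquad\boldsymbol\alpha=A-\xi\,(\ell\cdot A)
$$

are mutually inverse differential substitutions with real coefficients.

This also settles the Bopp-Landé-Podolsky system $dF=0$, $(1+\lambda^2\Box)\delta F=0$, for $\lambda>0$ and $D\ge4$. Its solutions split as

$$
F=(1+\lambda^2\Box)F+d(-\lambda^2\delta F).
$$

The first term is a Maxwell field and $-\lambda^2\delta F$ is a Proca field of mass $1/\lambda$. Conversely, any such pair gives a solution. Every scheme commutes with $\Box$ and so respects this splitting. Thus $\frac12D(D-1)$ massless and $D-1$ massive pre-potentials are necessary and sufficient.

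## 7 Chiral Pulses in Vacua

The same generators give pulses for all these systems. For $D=4$, pulses of this kind appear in [1,19]. Let $z=x^{D-1}$, let $\rho$ be the distance from the $z$-axis, and for $a,b>0$ define

$$
\alpha_0=\int\frac{d\mathbf k}{\omega}\exp\Big[i\omega t+i\mathbf k\cdot\mathbf x-\tfrac a2(\omega-k_z)-\tfrac b2(\omega+k_z)\Big],\qquad\omega=\sqrt{\mathbf k^2+m^2}.
$$

This is the free two-point function at a complex point. Up to a constant it equals $\zeta^{2-D}$ for $m=0$ and $\zeta^{1-D/2}K_{D/2-1}(m\zeta)$ for $m>0$, where $K_{D/2-1}$ is a modified Bessel function and

$$
\zeta^2=\rho^2+[a+i(z-t)][b-i(z+t)].
$$

For $\psi\in M$, the solution $\psi(\partial)\alpha_0$ is obtained by inserting $\psi(i\omega,i\mathbf k)$ in the integral. Such momenta are Zariski dense in $X$, so the solution is non-zero whenever $\psi$ is. The exponential has modulus at most $e^{-\min(a,b)\omega}$, and for $m=0$ the polynomial $\psi$ vanishes at the origin. Hence the solution and all its derivatives are bounded and square-integrable in space. The same holds for the potentials of section 5, so these pulses have finite energy.

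Rotations in the planes $(x^{2i-1},x^{2i})$, $i=1,\dots,n-1$, fix $\alpha_0$. A joint eigenvector $\psi\in M$ of their generators therefore gives a pulse with definite *chiralities* $(\mu_1,\dots,\mu_{n-1})$, and such eigenvectors span $M$. Multiplication by $p_{2i-1}\pm ip_{2i}$ changes $\mu_i$ by one unit in either direction and never gives zero. So every list of integers occurs for tensor fields, and every list of half-odd integers for spinor fields.

Finally, suppose that a square-integrable solution with time dependence $e^{i\omega t}$ and amplitude $f(\mathbf k)$ is orthogonal to all these pulses. For each generator $\psi_j$, multiply $\langle\psi_j(i\omega,i\mathbf k),f(\mathbf k)\rangle$ by the weight in $\alpha_0$. The product is integrable against $e^{\varepsilon|\mathbf k|}$ for small $\varepsilon>0$, and all its moments vanish. Its Fourier transform is analytic with zero Taylor series, so the product is zero. The $\psi_j$ span each polarisation space, by (7) or by projectivity, and hence $f=0$.

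Thus *the chiral pulses generated by $\alpha_0$ and its complex conjugate span a dense subspace of the square-integrable solutions.*

## 8 Concluding Remarks

We have found complete sets of scalar pre-potentials for free fields of any finite spin and shown that their sizes (1) cannot be reduced. For massless fields the number is fixed by the vertex of the light cone, and for massive fields by the topology of the complex mass shell.

The lower bounds concern rules that commute with differentiation, as those built from constant tensors do. They do not cover Debye potentials, whose operators depend on position. The minimal massive schemes need not be Lorentz covariant, and for general spin we have proved their existence without writing them down. We have not determined the least number of *real* scalars for a general real massive field, such as a Majorana spinor.
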